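\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\PP}{\mathcal{P}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{A short proof of the Gaussian law for lattice points in thin annuli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Wigman proved that the number of points of a generic planar lattice in an
annulus of random radius and slowly shrinking width is asymptotically
Gaussian. We give a short, self-contained proof of this theorem under the same
hypotheses.

The original argument controls close pairs of lattice points by extending work
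of Eskin, Margulis and Mozes. We observe that any power saving in the circle
problem is enough, and that Poisson summation already provides one. The
combinatorial evaluation of the moments is replaced by a bound for the
cumulants of a sum of independent variables.
\end{abstract}

\section{Introduction}

Identify $\R^2$ with $\mathbb{C}$. Every planar lattice is similar to one of
the form
\[
\Lambda=\Z+\Z(\alpha+i\beta),\qquad \beta>0,
\]
whose fundamental cell has area $\beta$. Its counting function
\[
N_\Lambda(t):=\#\{v\in\Lambda:\ |v|\le t\}
\]
grows like $\pi t^2/\beta$. The remainder, divided by $\sqrt t$, has a limiting
distribution, by work of Heath-Brown~\cite{HB} for $\Z^2$ and of
Bleher~\cite{B} in general.

For the annulus with radii $t$ and $t+\rho$, the analogous quantity is
\[
S_\Lambda(t,\rho):=
\frac{N_\Lambda(t+\rho)-N_\Lambda(t)-\frac{\pi}{\beta}(2t\rho+\rho^2)}{\sqrt t}.
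\]
Bleher and Lebowitz~\cite{BL} predicted Gaussian fluctuations when $\rho\to0$
and $\rho t\to\infty$. For widths that decay more slowly than any power of the
radius, this was confirmed by Hughes and Rudnick~\cite{HR} for $\Z^2$, and then
by Wigman for generic rectangular lattices~\cite{W1} and for generic
lattices~\cite{W2}. We give a simpler proof of the last result.

\paragraph{Definition:} The pair $(\alpha,\beta)$ is {\em strongly Diophantine}
if to each degree $n$ there corresponds $K_1>0$ such that
\[
|Q(\alpha,\beta)|\gg_n H^{-K_1}
\]
whenever $Q\in\Z[x,y]$ has degree at most $n$, has coefficients of modulus at
most $H$, and does not vanish at $(\alpha,\beta)$.

\begin{theorem}[Wigman {\cite[theorem 1.1]{W2}}]\label{thm:main}
Suppose that $(\alpha,\beta)$ is algebraically independent and strongly
Diophantine. Let $\rho=\rho(T)$ tend to zero, subject to $\rho\gg T^{-\delta}$
for each $\delta>0$, and put $\sigma^2:=4\pi\rho/\beta$. Then every interval
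$\A$ satisfies
\[
\lim_{T\to\infty}\frac1T\operatorname{meas}
\Big\{t\in[T,2T]:\ \frac{S_\Lambda(t,\rho)}{\sigma}\in\A\Big\}
=\frac1{\sqrt{2\pi}}\int_\A e^{-x^2/2}\,dx .
\]
\end{theorem}

As in \cite{HR,W1,W2}, we approximate $S_\Lambda$ by a trigonometric sum over
the dual vectors of length at most $M$, and compute the moments of that sum.
The error of approximation depends on the number of {\em close pairs}, meaning
pairs of dual vectors of almost equal length. In \cite{W2} a nearly optimal
bound for this number is obtained from homogeneous dynamics, by
extending~\cite{EMM}.

Our main point is that the theorem needs much less. Sierpi\'nski's classical
remainder $O(t^{2/3})$ shows that the discarded frequencies have mean square
$O(M^{-1/3})$. This is far from optimal, but it is $o(\sigma^2)$ for
$M=\rho^{-4}$. The longer sum costs nothing in the moment computation, because
every fixed power of $1/\rho$ is $T^{o(1)}$.

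The other steps also become shorter. We smooth at the very fine scale $1/T$, so
that the smoothing is removed by a trivial count and no expansion of the sharp
counting function is required. Additivity of cumulants takes the place of the
enumeration of diagonal terms. Finally, the linear independence of the lengths
of primitive vectors, which \cite{W2} quotes as a separate theorem, comes out
of the proof of the Diophantine estimate.

The individual devices have precedents. The product over signs in
lemma~\ref{lem:dioph} is used in \cite{HR,W1,W2}. Grouping commensurable
frequencies and giving the groups independent phases goes back to
\cite{HB,B,BL}. The method of sections \ref{sec:pairs} and \ref{sec:unsmooth}
comes from work on the mean square discrepancy of convex domains by
Nowak~\cite{N}, Bleher~\cite{B}, and Iosevich, Sawyer and
Seeger~\cite{ISS1,ISS2}. In particular, the last authors smooth at scale $1/T$
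and use a remainder estimate to count dual vectors in thin annuli. Lester and
Yesha~\cite{LY} likewise remove a fine smoothing in $L^1$, in a central limit
theorem for the divisor function.

\paragraph{Remark:} We use without proof only textbook facts: Poisson
summation, the Fourier transform of a disc, and basic probability theory. The
last includes the method of moments \cite[section 30]{Bi}: random variables
whose moments all converge to those of the standard Gaussian converge to it in
distribution.

\paragraph{Notation:} We write $e(x):=e^{2\pi ix}$,
$\hat f(k):=\int f(x)e(-k\cdot x)\,dx$ and
\[
\langle f\rangle:=\frac1T\int_T^{2T}f(t)\,dt .
\]
Throughout, $T$ is large and $\rho<1$. The letters $k,l$ denote {\em nonzero}
vectors of the dual lattice $\Lambda^*=(i/\beta)\Lambda$, whose cell has area
$1/\beta$. Implied constants may depend on $\Lambda$, on the function $\psi$
fixed below, and on the integers $m,s$. There are $O(R^2)$ vectors $k$ with
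$|k|\le R$, so that
\[
\sum_{|k|\le R}|k|^{-a}\ll_a R^{2-a}\quad(0\le a<2),\qquad
\sum_{|k|>R}|k|^{-a}\ll_a R^{2-a}\quad(a>2).
\]

\section{The distribution of the smoothed sum}\label{sec:smooth}

Fix a smooth radial function $\psi\ge0$ of integral $1$, supported in the unit
disc. Then $\hat\psi$ is real, even and rapidly decreasing, and
$|\hat\psi|\le\hat\psi(0)=1$. For $0<\epsilon\le1\le t$, let $\chi_t$ be the
indicator of the disc $|x|\le t$, let
$\psi_\epsilon(x):=\epsilon^{-2}\psi(x/\epsilon)$, and set
\[
\tilde N_\epsilon(t):=\sum_{v\in\Lambda}(\chi_t*\psi_\epsilon)(v).
\]
From $\chi_{t-\epsilon}\le\chi_t*\psi_\epsilon\le\chi_{t+\epsilon}$ we get
\begin{equation}\label{eq:sandwich}
N_\Lambda(t-\epsilon)\le\tilde N_\epsilon(t)\le N_\Lambda(t+\epsilon).
\end{equation}

\begin{lemma}\label{lem:poisson}
Uniformly for $0<\epsilon\le1\le t$, we have
$\tilde N_\epsilon(t)=\pi t^2/\beta+\sqrt t\,F_\epsilon(t)+O(1)$, where
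\[
F_\epsilon(t):=\frac1{\pi\beta}\sum_k\frac{\hat\psi(\epsilon k)}{|k|^{3/2}}
\cos\Big(2\pi t|k|-\frac{3\pi}4\Big)\ll\epsilon^{-1/2}.
\]
\end{lemma}

\begin{proof}
By Poisson summation,
$\tilde N_\epsilon(t)=\pi t^2/\beta+\beta^{-1}\sum_k\hat\chi_t(k)\hat\psi(\epsilon k)$.
The standard asymptotic formula for the Bessel function $J_1$ gives
\[
\hat\chi_t(k)=\frac{tJ_1(2\pi t|k|)}{|k|}
=\frac{\sqrt t}{\pi|k|^{3/2}}\cos\Big(2\pi t|k|-\frac{3\pi}4\Big)
+O\big(t^{-1/2}|k|^{-5/2}\big),
\]
and the errors sum to $O(1)$. To bound $F_\epsilon$, use
$\hat\psi(\epsilon k)\ll\min(1,|\epsilon k|^{-1})$ and split the sum at
$|k|=1/\epsilon$.
\end{proof}

For $\epsilon=1/T$ the normalized increment of $F_\epsilon$ is the absolutely
convergent series
\begin{equation}\label{eq:increment}
\frac{F_{1/T}(t+\rho)-F_{1/T}(t)}{\sigma}=\Re\sum_k c_k\,e(t|k|),
\end{equation}
with coefficients
\[
c_k=c_{-k}:=\frac{e(-3/8)}{\pi\beta\sigma}\cdot
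\frac{e(\rho|k|)-1}{|k|^{3/2}}\,\hat\psi(k/T).
\]
Since $|e(u)-1|\ll\min(|u|,1)$, these satisfy
\begin{equation}\label{eq:coef}
|c_k|\ll\rho\,h(\rho|k|),\qquad h(r):=\min(r^{-1/2},r^{-3/2}).
\end{equation}
Our approximation to $S_\Lambda/\sigma$ is the truncated series
\[
\tilde S(t):=\Re\sum_{|k|\le M}c_k\,e(t|k|),\qquad M:=\rho^{-4}.
\]

\begin{theorem}\label{thm:smooth}
Let $t$ be uniformly distributed in $[T,2T]$. Under the hypotheses of
theorem~\ref{thm:main}, $\tilde S(t)$ converges in distribution to the standard
Gaussian.
\end{theorem}

\begin{proof}
Let $\PP$ contain one vector from each pair $\pm p$ of primitive vectors of
$\Lambda^*$ with $|p|\le M$. Collecting the terms $k=\pm np$, we have
\[
\tilde S(t)=\sum_{p\in\PP}f_p(t|p|),\qquad
f_p(\theta):=2\Re\sum_{1\le n\le M/|p|}c_{np}\,e(n\theta).
\]
Take independent variables $\theta_p$, uniformly distributed in $[0,1]$, and
put
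\[
X_p:=f_p(\theta_p),\qquad X:=\sum_{p\in\PP}X_p .
\]
The mean of $X$ is zero. Its variance tends to $1$
(proposition~\ref{prop:var}), and its higher cumulants tend to $0$
(proposition~\ref{prop:cum}). Moments are fixed polynomials in the cumulants,
so each moment of $X$ tends to that of the standard Gaussian. By
proposition~\ref{prop:compare} the same holds for $\tilde S$, and the method of
moments applies.
\end{proof}

\subsection{The variance}

\begin{proposition}\label{prop:var}
As $T\to\infty$, we have $\E X^2\to1$.
\end{proposition}

\begin{proof}
By orthogonality and the definition of $\sigma$,
\[
\E X^2=\sum_{|k|\le M}|c_k|^2
=\frac{\rho^2}{\beta}\sum_{|k|\le M}g(\rho k)\,\hat\psi(k/T)^2,\qquad
g(x):=\frac{\sin^2(\pi|x|)}{(\pi|x|)^3}.
\]
Fix $R>1$ and consider the $k$ with $1/R\le\rho|k|\le R$. For large $T$ they
all satisfy $|k|\le M$, and $\hat\psi(k/T)\to1$ uniformly on them, because
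$\rho T\to\infty$. The lattice $\rho\Lambda^*$ has cell area $\rho^2/\beta$, so
convergence of Riemann sums shows that their contribution tends to
$\int_{1/R\le|x|\le R}g$. By \eqref{eq:coef}, the other terms contribute
\[
\ll\rho\sum_{|k|<1/(R\rho)}|k|^{-1}+\rho^{-1}\sum_{|k|>R/\rho}|k|^{-3}\ll\frac1R .
\]
Now let $R\to\infty$ and use
\[
\int_{\R^2}g=\frac2{\pi^2}\int_0^\infty\frac{\sin^2(\pi r)}{r^2}\,dr=1.\qedhere
\]
\end{proof}

\subsection{The higher moments}

The $m$-th cumulant $\kappa_m$ is additive over independent variables. Also,
$\kappa_m(Y)$ is a fixed linear combination of products $\prod_j\E Y^{m_j}$
with $\sum_j m_j=m$, so $\kappa_m(Y)\ll\E|Y|^m$ by H\"older's inequality.

\begin{proposition}\label{prop:cum}
For each $m\ge3$, we have $\kappa_m(X)\ll\rho^{1/2}$.
\end{proposition}

\begin{proof}
The function $h$ is decreasing and integrable on $(0,\infty)$. Hence
\eqref{eq:coef} gives
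\[
\sum_{n\ge1}|c_{np}|\ll\rho\int_0^\infty h(\rho|p|u)\,du\ll\frac1{|p|},\qquad
\max_{n\ge1}|c_{np}|\ll\frac{\rho^{1/2}}{|p|^{1/2}} .
\]
Thus $|X_p|\ll|p|^{-1}$ and
$\E X_p^2\le2\sum_n|c_{np}|^2\ll\rho^{1/2}|p|^{-3/2}$. As $m-\frac12>2$,
\[
\kappa_m(X)=\sum_{p\in\PP}\kappa_m(X_p)\ll\sum_{p\in\PP}\E|X_p|^m
\ll\rho^{1/2}\sum_{p\in\PP}|p|^{1/2-m}\ll\rho^{1/2}.\qedhere
\]
\end{proof}

To pass from $X$ to $\tilde S$ we need the next lemma. It is the only place
where the hypotheses on $(\alpha,\beta)$ enter.

\begin{lemma}\label{lem:dioph}
Let $(\alpha,\beta)$ be algebraically independent and strongly Diophantine. For
each $s\ge1$ there is $K>0$ with the following property. If $H\ge1$ and
$k_1,\ldots,k_s\in\Lambda^*$ are nonzero, pairwise non-parallel and of length
at most $H$, then for all signs $\eta_j=\pm1$,
\[
\Big|\sum_{j=1}^s\eta_j|k_j|\Big|\gg H^{-K}.
\]
\end{lemma}

\begin{proof}
Write $k_j=(i/\beta)\big(a_j+b_j(\alpha+i\beta)\big)$, with integers
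$a_j,b_j\ll H$. For real $x,y$ define
\[
L_\eta(x,y):=\sum_{j=1}^s\eta_j\,|a_j+b_j(x+iy)|,\qquad
Q:=\prod_{\eta\in\{\pm1\}^s}L_\eta .
\]
The integral polynomial $\prod_\eta\sum_j\eta_ju_j$ is even in each $u_j$.
Substituting $u_j^2=(a_j+b_jx)^2+b_j^2y^2$ shows that $Q\in\Z[x,y]$, with
degree at most $2^s$ and coefficients $O(H^{2^s})$.

Suppose that $Q$ is the zero polynomial. The functions $L_\eta$ are real
analytic on the connected set $y>0$, so one of them vanishes identically there.
Letting $y\to0$, we obtain
\[
\sum_{j=1}^s\eta_j\,|a_j+b_jx|=0\qquad\text{for all }x\in\R .
\]
If some $b_j\ne0$, then the $j$-th term has a corner at $x=-a_j/b_j$. The other
terms are differentiable there, since the vectors are non-parallel, and this is
a contradiction. If all $b_j$ vanish, then $s=1$ and $a_1\ne0$, again a
contradiction.

Algebraic independence now gives $Q(\alpha,\beta)\ne0$. Therefore
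$|Q(\alpha,\beta)|\gg H^{-2^sK_1}$, where $K_1$ is the Diophantine exponent for
degree $2^s$. Each of the $2^s$ factors
$L_\eta(\alpha,\beta)=\beta\sum_j\eta_j|k_j|$ is $O(H)$, so each has modulus
$\gg H^{-2^s(K_1+1)}$.
\end{proof}

\begin{proposition}\label{prop:compare}
Under the hypotheses of theorem~\ref{thm:main}, we have
$\langle\tilde S^m\rangle-\E X^m\to0$ for each $m\ge1$.
\end{proposition}

\begin{proof}
Multiplying out $\big(\sum_pf_p(\theta_p)\big)^m$ gives $O(M^{2m})$ terms
$C\,e(\sum_pn_p\theta_p)$. In each of them $C\ll1$, at most $m$ of the integers
$n_p$ are nonzero, and $|n_pp|\le mM$. The substitution $\theta_p=t|p|$ turns
this into an expansion of $\tilde S(t)^m$.

A term with all $n_p=0$ contributes $C$ to both moments. Any other term
contributes $0$ to $\E X^m$ and $C\langle e(\lambda t)\rangle$ to
$\langle\tilde S^m\rangle$, where $\lambda=\sum_pn_p|p|$.
Lemma~\ref{lem:dioph}, applied to the nonzero vectors $n_pp$, gives
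$|\lambda|\gg M^{-K}$ with $K$ depending only on $m$ and $\Lambda$. Since
$|\langle e(\lambda t)\rangle|\le1/(T|\lambda|)$, we conclude that
\[
\langle\tilde S^m\rangle-\E X^m\ll M^{2m+K}/T .
\]
This tends to zero, because $M=\rho^{-4}=T^{o(1)}$.
\end{proof}

\section{Counting close pairs of lattice points}\label{sec:pairs}

The estimates of this section, and proposition~\ref{prop:unsmooth} below, hold
for every lattice. Denote
\[
\nu(k):=\#\big\{l:\ \big||l|-|k|\big|<1/T\big\}.
\]

\begin{lemma}\label{lem:pairs}
We have $\nu(k)\ll|k|^{2/3}+|k|/T$.
\end{lemma}

\begin{proof}
For $t\ge2$, \eqref{eq:sandwich} gives
$\tilde N_\epsilon(t-\epsilon)\le N_\Lambda(t)\le\tilde N_\epsilon(t+\epsilon)$.
Lemma~\ref{lem:poisson} with $\epsilon=t^{-1/3}$ then yields Sierpi\'nski's
estimate
\[
N_\Lambda(t)-\pi t^2/\beta\ll\epsilon t+\sqrt{t/\epsilon}\ll t^{2/3}.
\]
Hence the disc of radius $r\ge0$ contains
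$N_\Lambda(\beta r)=\pi\beta r^2+O(1+r^{2/3})$ points of $\Lambda^*$. Take the
difference of the counts for $r=|k|\pm1/T$.
\end{proof}

\begin{corollary}\label{cor:tail}
The tail $U(t):=\sum_{|k|>M}c_k\,e(t|k|)$ satisfies
$\langle|U|^2\rangle\ll\rho^{1/3}$.
\end{corollary}

\begin{proof}
The Fej\'er kernel $w(u):=\big(\frac{\sin\pi u}{\pi u}\big)^2$ is at least
$4/\pi^2$ for $|u|\le\frac12$, and $\hat w(\xi)=\max(0,1-|\xi|)$. Expanding the
square and using $2|c_kc_l|\le|c_k|^2+|c_l|^2$, we get
\begin{align*}
\langle|U|^2\rangle
&\ll\frac1T\int_\R|U(t)|^2\,w\Big(\frac tT-\frac32\Big)\,dt\\
&\le\sum_{\substack{|k|,|l|>M\\ ||k|-|l||<1/T}}|c_kc_l|
\ \le\sum_{|k|>M}|c_k|^2\,\nu(k).
\end{align*}
The decay of $\hat\psi$ gives $|c_k|^2\ll\rho^{-1}|k|^{-3}(1+|k|/T)^{-1}$, and
lemma~\ref{lem:pairs} gives $\nu(k)\ll|k|^{2/3}(1+|k|/T)$. Therefore
\[
\langle|U|^2\rangle\ll\rho^{-1}\sum_{|k|>M}|k|^{-7/3}
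\ll\rho^{-1}M^{-1/3}=\rho^{1/3}.\qedhere
\]
\end{proof}

\section{Unsmoothing}\label{sec:unsmooth}

\begin{proposition}\label{prop:unsmooth}
We have
\[
\Big\langle\Big|\frac{S_\Lambda(t,\rho)}{\sigma}-\tilde S(t)\Big|\Big\rangle
\ll\rho^{1/6}+(\rho T)^{-1/2}.
\]
\end{proposition}

\begin{proof}
Put $D(t):=|N_\Lambda(t)-\tilde N_{1/T}(t)|$. By \eqref{eq:sandwich}, $D(t)$ is
at most the number of $v\in\Lambda$ with $\big||v|-t\big|\le1/T$. As $t$ ranges
over $[T,3T]$, only $O(T^2)$ vectors $v$ occur, each for a set of $t$ of
measure at most $2/T$. Thus $\int_T^{3T}D(t)\,dt\ll T$, and so
\begin{equation}\label{eq:D}
\langle D(t)+D(t+\rho)\rangle\ll1 .
\end{equation}

For $t\in[T,2T]$, apply lemma~\ref{lem:poisson} at $t$ and at $t+\rho$, with
$\epsilon=1/T$. Since $F_{1/T}\ll\sqrt T$, the factor $\sqrt{t+\rho}$ may be
replaced by $\sqrt t$ at a cost of $O(1)$. Subtracting, dividing by
$\sigma\sqrt t$ and using \eqref{eq:increment}, we find
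\[
\frac{S_\Lambda(t,\rho)}{\sigma}=\tilde S(t)+\Re U(t)
+O\Big(\frac{1+D(t)+D(t+\rho)}{\sqrt{\rho T}}\Big).
\]
By corollary~\ref{cor:tail} and the Cauchy--Schwarz inequality,
$\langle|U|\rangle\ll\rho^{1/6}$. Together with \eqref{eq:D}, this proves the
proposition.
\end{proof}

\begin{proof}[Proof of theorem \ref{thm:main}]
Let $t$ be uniformly distributed in $[T,2T]$. Since $\rho\to0$ and
$\rho T\to\infty$, proposition~\ref{prop:unsmooth} shows that
$S_\Lambda(t,\rho)/\sigma-\tilde S(t)\to0$ in probability. By
theorem~\ref{thm:smooth}, $S_\Lambda(t,\rho)/\sigma$ therefore converges in
distribution to the standard Gaussian. This law has no atoms, so the
probability of every interval $\A$ converges as claimed.
\end{proof}

\end{document}
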